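\documentclass[12pt]{amsart}
\usepackage{fullpage,stmaryrd,url,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakq}{\mathfrak{q}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cts}{cts}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{A short proof of Kedlaya's theorem on perfect power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kedlaya, a perfect power series which is invertible under composition is an ordinary power series up to a power of Frobenius. We give a short proof, valid over any perfect ring of characteristic $p$, by evaluating the series at two points whose difference has irrational valuation.
\end{abstract}

\maketitle

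\section{Introduction}

Let $p$ be a prime and let $R$ be a nonzero commutative $\mathbb{F}_p$-algebra which is perfect, so that each element has a unique $p$-th root; in particular, $R$ is reduced. Put $S = R\llbracket t \rrbracket$, and let $S'$ be the $t$-adic completion of $R[t^{1/p^\infty}]$. Thus $S'$ consists of the series $f = \sum_i f_i t^i$, with $i \in \ZZ[p^{-1}]_{\geq 0}$ and $f_i \in R$, having only finitely many nonzero terms below any given exponent. Frobenius acts term by term, so $S'$ is again perfect, and $y^i$ makes sense for all $y \in S'$ and $i \in \ZZ[p^{-1}]_{\geq 0}$.

Any $y \in S'$ without constant term gives a continuous $R$-algebra endomorphism
\[
\Sub(y): S' \to S', \qquad f \mapsto f(y) = \sum_i f_i y^i.
\]
Every continuous $R$-algebra endomorphism $\sigma$ has this form. Indeed, $y = \sigma(t)$ is topologically nilpotent, so its constant term is nilpotent and hence zero; and $\sigma(t^i) = y^i$ for all $i$ by uniqueness of $p$-th roots. Write $\Aut^{\cts}_R$ for continuous $R$-algebra automorphisms. Classically, $\Aut^{\cts}_R(S)$ consists of the substitutions $t \mapsto y$ with $y \in R^\times t + t^2 S$, and we regard it as a subgroup of $\Aut^{\cts}_R(S')$.

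The ring $S'$ also has the automorphisms $\varphi_n = \Sub(t^{p^n})$ for $n \in \ZZ$. More generally, we may take $n$ in the group $\underline{\ZZ}(R)$ of locally constant functions $\Spec R \to \ZZ$. Such a function splits $R$ into finitely many factors on which it is constant, and formulas involving $p^n$ are to be read one factor at a time. Conjugation by $\varphi_n$ takes $\Sub(\sum_i y_i t^i)$ to $\Sub(\sum_i y_i^{p^{-n}} t^i)$, so it defines an action of $\underline{\ZZ}(R)$ on $\Aut^{\cts}_R(S)$.

We give a new proof of the following result of Kedlaya \cite[Theorem~1]{kedlaya}.

\begin{theorem} \label{T:main}
The homomorphism
\[
\Aut^{\cts}_R(S) \rtimes \underline{\ZZ}(R) \to \Aut^{\cts}_R(S'), \qquad (\sigma, n) \mapsto \sigma \circ \varphi_n
\]
is bijective. In particular, $\Aut^{\cts}_R(S') = \Aut^{\cts}_R(S) \rtimes \ZZ$ if $\Spec R$ is connected.
\end{theorem}

The statement in \cite{kedlaya} has $\ZZ$ in place of $\underline{\ZZ}(R)$ for all $R$. This needs the small correction made above when $\Spec R$ is disconnected: for an idempotent $e \neq 0,1$, the automorphism $t \mapsto et + (1-e)t^p$ does not come from $\Aut^{\cts}_R(S) \rtimes \ZZ$.

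The theorem originates in a question of Weinstein related to perfect formal group laws. Kedlaya went on to ask whether all one-dimensional commutative perfect formal group laws are ordinary, and Kohlhaase \cite{kohlhaase} has answered this affirmatively. We have not examined the proofs in \cite{kohlhaase}; the only earlier proof of Theorem~\ref{T:main} known to us is the original one.

That proof attaches two sequences of critical exponents to a series and its inverse. From these it extracts an extremal constant and two extremal indices, and then shows by a case analysis that one particular coefficient of the composite cannot vanish. The effort goes into ruling out cancellation. We instead evaluate at two points whose difference has irrational valuation, which makes cancellation impossible, so that no extremal choices or cases are needed. One binomial expansion shows that a series of valuation $1$ never brings such points closer together, and that a nonintegral exponent pushes sufficiently close points apart. An inverse series would have to bring them back.

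\section{Proof of Theorem~\ref{T:main}}

The proof uses no outside results, but several of its ideas have precedents. The normalization of the leading exponent is taken from \cite{kedlaya}. Berger and Rozensztajn \cite[\S 2]{br} recognize ordinary series among perfect ones by a modulus of continuity, in their case for an action of $\ZZ_p^\times$. The minimum in \eqref{eq:distance} below is an analogue of the Herbrand function, viewed as a Newton copolygon as in \cite{lubin} or as the profile of a map of discs as in \cite[\S 2]{temkin}. Separating terms by means of an irrational radius is a standard device in nonarchimedean analysis.

We first reduce to a statement over a field. For $\frakq \in \Spec R$ and $f \in S'$, put $\ord_\frakq(f) = \inf\{i : f_i \notin \frakq\}$. If $y \in R^\times t + t^2 S$, then $\Sub(y) \circ \varphi_n$ sends $t$ to $y^{p^n}$, whose order at $\frakq$ is $p^{n(\frakq)}$. This element thus determines $n$ and then $y$, which proves injectivity.

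For surjectivity, take $\sigma = \Sub(y) \in \Aut^{\cts}_R(S')$ and put $z = \sigma^{-1}(t)$, so that $z(y) = t$. Comparing leading terms modulo $\frakq$ gives
\begin{equation} \label{eq:orders}
\ord_\frakq(y) \ord_\frakq(z) = 1.
\end{equation}
Hence $\ord_\frakq(y)$ is a positive unit of $\ZZ[p^{-1}]$, say $p^{n(\frakq)}$. By \eqref{eq:orders}, we have $n(\frakq) = m$ if and only if $y_{p^m} z_{p^{-m}} \notin \frakq$. This is an open condition, so $n \in \underline{\ZZ}(R)$. After replacing $\sigma$ with $\sigma \circ \varphi_{-n}$, we have $\ord_\frakq(y) = \ord_\frakq(z) = 1$ for all $\frakq$. Then $y_1$ is a unit, and it remains to prove that $y_i = 0$ for $i \notin \ZZ$. As $R$ is reduced, this can be checked in the residue fields of its primes, which are perfect. We may therefore assume that $R$ is a field and that
\[
z(y) = t, \qquad v(y) = v(z) = 1,
\]
where $v$ is the $t$-adic valuation.

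Let $H$ be the ring of series defined like $S'$, but with exponents in $\RR_{\geq 0}$. It is a perfect valuation ring, complete for $v$. For $a \in H$ with $v(a) = 1$, evaluation $f \mapsto f(a)$ is a continuous $R$-algebra homomorphism $S' \to H$ preserving $v$. Applying it to the identity $z(y) = t$ gives $z(y(a)) = a$.

Call a pair $(a,b)$ of elements of $H$ \emph{generic} if $v(a) = v(b) = 1$ and $v(b-a) = 1+s$ for some irrational $s > 0$. Write $v_p$ for the $p$-adic valuation on $\QQ$.

\begin{lemma} \label{L:distance}
Let $(a,b)$ be generic, with $v(b-a) = 1+s$. For any $f \in S'$ with $v(f) = 1$,
\begin{equation} \label{eq:distance}
v(f(b) - f(a)) = \min\{ i + p^{v_p(i)} s : f_i \neq 0 \}.
\end{equation}
In particular, $(f(a), f(b))$ is generic and $v(f(b) - f(a)) \leq v(b-a)$.
\end{lemma}

\begin{proof}
Write $b = a(1+u)$, so that $v(u) = s$. If $i = p^e m$ with $e \in \ZZ$ and $m$ a positive integer prime to $p$, then
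\[
b^i - a^i = a^i \bigl( (1+u^{p^e})^m - 1 \bigr) = a^i \bigl( m u^{p^e} + \tbinom{m}{2} u^{2p^e} + \cdots \bigr)
\]
has valuation $i + p^e s$. Since $1$ and $s$ are linearly independent over $\QQ$, these valuations are irrational and are distinct for distinct $i$. The convergent sum $f(b) - f(a) = \sum_i f_i (b^i - a^i)$ therefore has a unique term of least valuation. This proves \eqref{eq:distance} and the genericity of $(f(a), f(b))$. The last inequality comes from the index $i = 1$.
\end{proof}

Now suppose that $y_i \neq 0$. For any irrational $s > 0$, the pair $(a,b) = (t, t + t^{1+s})$ is generic, and hence so is $(y(a), y(b))$. Applying Lemma~\ref{L:distance} to $z$ at the second pair and to $y$ at the first, we get
\[
1 + s = v\bigl( z(y(b)) - z(y(a)) \bigr) \leq v\bigl( y(b) - y(a) \bigr) \leq i + p^{v_p(i)} s.
\]
Letting $s \to \infty$ gives $p^{v_p(i)} \geq 1$, that is, $i \in \ZZ$. This proves Theorem~\ref{T:main}. \qed

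\end{document}
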